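\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Perm}{\mathrm{Perm}}

\title{Toeplitz Determinants and the Discrete Painlev\'e~II Hierarchy\\
from Two Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chouteau and Tarricone relating the
Toeplitz determinants of multicritical random partition models to the discrete
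Painlev\'e~II hierarchy. The recursion operator of the hierarchy is identified
with conjugation by the reflections $f(z)\mapsto f(1/z)$ and
$f(z)\mapsto zf(1/z)$ of Laurent polynomials, and the equation itself is one
integration by parts. The proof is self-contained and needs no Riemann--Hilbert
problem or Lax pair. It also gives the iterates of the recursion operator and all
the integration constants in closed form.

\medskip\noindent
\emph{Key words:} discrete Painlev\'e equations; Toeplitz determinants;
orthogonal polynomials; CMV matrices.

\noindent\emph{2020 Mathematics Subject Classification:} 33E17; 33C47; 15B05.
\end{abstract}

\section{Introduction}

Fix an integer $N\geq1$ and real numbers $\theta_1,\dots,\theta_N$, and take the
symbol
\begin{equation}\label{eq:symbol}
\varphi(z)=\e^{w(z)}=\sum_{k\in\Z}\varphi_kz^k,\qquad
w(z):=\sum_{k=1}^N\frac{\theta_k}{k}\big(z^k+z^{-k}\big).
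\end{equation}
Its Toeplitz determinants are
\[
D_n:=\det(\varphi_{i-j})_{i,j=0}^n,\quad n\geq0,\qquad D_{-1}:=1.
\]
Up to a factor independent of $n$, the determinant $D_{n-1}$ is the probability
that a random partition has at most $n$ parts under the Schur measure with
parameters $\theta_k$. This family of measures contains the multicritical ones of
Betea, Bouttier and Walsh~\cite{BBW}.

For $N=1$, it is known from the works of Borodin~\cite{Bor}, Baik~\cite{Baik} and
Adler and van Moerbeke~\cite{AvM} that $D_nD_{n-2}/D_{n-1}^2=1-x_n^2$, with $x_n$
a solution of the discrete Painlev\'e~II equation
\begin{equation}\label{eq:dPII}
nx_n+\theta_1\big(1-x_n^2\big)(x_{n+1}+x_{n-1})=0.
\end{equation}
For general $N$, Adler and van Moerbeke~\cite[Corollary~0.3]{AvM} derived from
Virasoro constraints a recurrence for $x_n$, expressed through powers of a Lax
matrix of the Toeplitz lattice. Chouteau and Tarricone~\cite[Theorem~1.2]{CT} then
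obtained a recurrence generated by $N$ iterations of one scalar operator, and
identified it with the $N$-th member of the discrete Painlev\'e~II hierarchy of
Cresswell and Joshi~\cite{CJ}. The purpose of this paper is to give an elementary
proof of their theorem.

The operators in the statement act on polynomials in indeterminates $x_j$,
$j\in\Z$; numerical values are substituted at the end. We call
$u=(u_n)_{n\in\Z}$ a \emph{local sequence} if $u_n=P(x_{n-r},\dots,x_{n+r})$ for a
real polynomial $P$ independent of $n$. We put
\[
v_n:=1-x_n^2,\qquad \Delta u_n:=u_{n+1}-u_n,\qquad \bar u_n:=\Perm_n u_n,
\]
where $\Perm_n$ is the substitution $x_{n+j}\mapsto x_{n-j}$, $j\in\Z$. A local
sequence killed by $\Delta$ is constant. Hence a local primitive $\Delta^{-1}u$,
if there is one, is determined by its constant term, which we call the
\emph{integration constant}.

\begin{Theorem}[Chouteau and Tarricone]\label{thm:main}
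Let $\pi_n$ be the monic orthogonal polynomial of degree $n$ for the weight
$\varphi$ on the unit circle, and let $x_n=\pi_n(0)$. For every $n\geq1$,
\begin{equation}\label{eq:ratio}
\frac{D_nD_{n-2}}{D_{n-1}^2}=1-x_n^2,
\end{equation}
and $x_n$ satisfies the difference equation of order $2N$
\begin{equation}\label{eq:hier}
nx_n+\big({-v_n}-v_n\Perm_n+2x_n\Delta^{-1}(x_n-(\Delta+I)x_n\Perm_n)\big)L^N(0)=0,
\end{equation}
where
\begin{equation}\label{eq:L}
L(u_n):=\big(x_{n+1}\big(2\Delta^{-1}+I\big)((\Delta+I)x_n\Perm_n-x_n)
+v_{n+1}(\Delta+I)-x_nx_{n+1}\big)u_n.
\end{equation}
All the primitives involved exist as local sequences. The integration constants
in the $N$ successive applications of $L$ are
$-\theta_N/2,-\theta_{N-1}/2,\dots,-\theta_1/2$, and that of the remaining
$\Delta^{-1}$ in~\eqref{eq:hier} is $0$.
\end{Theorem}

\begin{Remark}\label{rk:conv}
The statement in~\cite{CT} leaves the integration constants implicit. Those above
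agree with the choices made in~\cite[Example~3.11]{CT}. As usual, the order is
exactly $2N$ when $\theta_N\neq0$; see~\eqref{eq:order}. For $n<N$, variables
with negative index occur formally in~\eqref{eq:hier}. We shall see that they
drop out because $x_0=1$.
\end{Remark}

For $N=1$, equation~\eqref{eq:hier} is~\eqref{eq:dPII}. The cases $N=2,3$ are
written out in Example~\ref{ex}.

The proof in~\cite{CT}, the only earlier one of this statement that we know, starts
from the Riemann--Hilbert problem for the $\pi_n$. It constructs a Lax pair,
reduces the compatibility condition by a symmetry, and solves it recursively. The
square of the Lax matrix and a further induction are then used to show that the
coefficients are polynomials and to bring in $\Perm_n$. Here these steps are
replaced by an explicit formula for $L^N(0)$ as a matrix entry, namely
equation~\eqref{eq:iterates}, from which polynomiality and symmetry can be read
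off. We do not revisit the comparison with the Lax pair of~\cite{CJ} or the
continuous limit, which are treated in~\cite{CT} separately from the theorem.

The tools we use have a history. The basis and the block matrices of
Section~\ref{sec:2} are those of Cantero, Moral and Vel\'azquez
(CMV)~\cite{CMV}, see also~\cite{Simon}. Their description by two reflections, for
real coefficients, can be found in Vinet and Zhedanov~\cite[Section~3]{VZ}.
Integrating by parts to obtain equations for recurrence coefficients is the
classical method of string equations, used on the circle by Periwal and
Shevitz~\cite{PS}. Closest to our Proposition~\ref{prop:rec} is a result of
Gesztesy, Holden, Michor and Teschl~\cite[Lemma~3.1]{GHMT}, who express the
recursion coefficients of the Ablowitz--Ladik hierarchy by matrix entries built
from powers of a CMV-type operator and its factors. Path expansions for CMV
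matrices appear, for instance, in~\cite{CGVWW}, and mirror symmetry of finite CMV
matrices in~\cite{Zh}. Our contribution is to observe that a single $2\times2$
block of an alternating product of the two reflections carries $L$, $\Perm_n$,
$\Delta^{-1}$ and equation~\eqref{eq:hier} at once. No result from these papers is
assumed below.

\medskip\noindent
{\bf Methodology and outline.}
In Section~\ref{sec:2} we write the two reflections in an orthonormal basis. This
gives~\eqref{eq:ratio}, and an integration by parts expresses $nx_n$ through
alternating products of the reflections. Section~\ref{sec:3} is algebraic: it
shows that $L$ lengthens such a product by one factor at each end, which turns the
expression for $nx_n$ into~\eqref{eq:hier}.

\section{OPUC: two reflections and a string equation}\label{sec:2}

On the unit circle, $\varphi$ is positive and $\varphi(1/z)=\varphi(z)$. Therefore
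\[
\langle f,h\rangle:=\int_{-\pi}^{\pi}f\big(\e^{\ii\beta}\big)h\big(\e^{-\ii\beta}\big)
\varphi\big(\e^{\ii\beta}\big)\frac{\dd\beta}{2\pi}
\]
is a real inner product on $\R[z,z^{-1}]$, with
$\langle z^i,z^j\rangle=\varphi_{i-j}$. The orthogonal polynomials on the unit
circle (OPUC) $\pi_n$ are obtained by orthogonalizing $1,z,z^2,\dots$. Consider the
two reflections
\[
(\cR_nf)(z):=\begin{cases}f(1/z),&n\text{ even},\\ zf(1/z),&n\text{ odd}.\end{cases}
\]
They are isometric involutions, hence symmetric operators. The product
$\cR_n\cR_{n+1}$ is multiplication by $z$ for odd $n$, and by $z^{-1}$ for even~$n$.

\subsection{Toeplitz determinants related to the reflections}

List the monomials as $m_0,m_1,m_2,\ldots=1,z,z^{-1},z^2,z^{-2},\dots$, and write
$m_n=z^{d_n}$. For $n\geq1$,
\begin{equation}\label{eq:mono}
\cR_nm_{n-1}=m_n,\qquad d_{n-1}-d_n=(-1)^nn.
\end{equation}
Let $V_n:=\operatorname{span}(m_0,\dots,m_n)$ and $V_{-1}:=0$. Since
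$\cR_n=\cR_{n-2}$ and $\cR_0m_0=m_0$, the reflection $\cR_n$ preserves $V_n$ and
$V_{n-2}$. Let $\psi_n\in\kappa_nm_n+V_{n-1}$, with $\kappa_n>0$, be the
orthonormal basis given by the Gram--Schmidt process. The exponents
$d_0,\dots,d_n$ are $n+1$ consecutive integers in some order, so the Gram
determinant of $m_0,\dots,m_n$ is $D_n$. Thus
\begin{equation}\label{eq:kappa}
\kappa_n^2=D_{n-1}/D_n.
\end{equation}

\begin{Proposition}\label{prop:block}
For $n\geq1$, the reflection $\cR_n$ preserves the plane with basis
$(\psi_{n-1},\psi_n)$ and acts there by
\begin{equation}\label{eq:Theta}
\Theta_n:=\begin{pmatrix}-x_n&\rho_n\\ \rho_n&x_n\end{pmatrix},\qquad
\rho_n:=\sqrt{1-x_n^2},
\end{equation}
where $x_n=\pi_n(0)\in(-1,1)$. Moreover, \eqref{eq:ratio} holds.
\end{Proposition}

\begin{proof}
The plane is the orthogonal complement of $V_{n-2}$ in $V_n$, so it is preserved.
By~\eqref{eq:mono},
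\begin{equation}\label{eq:Rpsi}
\cR_n\psi_{n-1}\in\kappa_{n-1}m_n+V_{n-2},
\end{equation}
whence $\langle\cR_n\psi_{n-1},\psi_n\rangle=\kappa_{n-1}/\kappa_n>0$. A real
symmetric $2\times2$ involution with positive off-diagonal entries has the
form~\eqref{eq:Theta} for some $x_n\in(-1,1)$. Hence
$1-x_n^2=\kappa_{n-1}^2/\kappa_n^2$, which is~\eqref{eq:ratio}
by~\eqref{eq:kappa}.

To identify $x_n$, note that $m_{n-1}$ and $m_n$ are the two extreme powers of $z$
in $V_n$. As multiplication by $z$ and $\cR_0$ are isometries,
$\psi_n=\kappa_nm_{n-1}\pi_n(z^{\pm1})$, with the upper sign for odd $n$. The
coefficient of $m_n$ in $\cR_n\psi_n$ is that of $m_{n-1}$ in $\psi_n$, namely
$\kappa_n\pi_n(0)$. By~\eqref{eq:Theta} it is also $\kappa_nx_n$.
\end{proof}

Now let $(x_j)_{j\in\Z}$ be any sequence in $[-1,1]$, and define $\Theta_j$
by~\eqref{eq:Theta}. Placing $\Theta_j$ in the rows and columns $j-1,j$, we form
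the $\Z\times\Z$ matrices
\begin{equation}\label{eq:W}
R_n:=\bigoplus_{j\equiv n\ (\mathrm{mod}\ 2)}\Theta_j,\qquad
W^{(k)}_n:=(R_{n+1}R_n)^kR_n=\underbrace{R_{n+1}R_n\cdots R_nR_{n+1}}_{2k-1\text{ factors}},
\quad k\geq1.
\end{equation}
They are banded and symmetric, and $R_n^2=I$, $R_{n+2}=R_n$.

If $x_0=1$, then $\Theta_0=\operatorname{diag}(-1,1)$. All these matrices then split
into a part with negative indices and a part with nonnegative indices, and the
latter does not involve the $x_j$ with $j<0$. If $x_j=\pi_j(0)$ for all $j\geq0$,
then by Proposition~\ref{prop:block} and $\cR_0\psi_0=\psi_0$, the nonnegative part
of $R_n$ is the matrix of $\cR_n$ in the basis $(\psi_j)_{j\geq0}$.

\subsection{The string equation}

\begin{Proposition}\label{prop:string}
Let $x_j=\pi_j(0)$ for $j\geq0$, and choose $x_j\in[-1,1]$ arbitrarily for $j<0$.
For every $n\geq1$,
\begin{equation}\label{eq:string}
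nx_n=\sum_{k=1}^N\theta_k\big(R_nW_n^{(k)}R_n-W_n^{(k)}\big)_{n-1,n-1}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\partial:=z\,\dd/\dd z$. The function $\partial\big(f(z)h(1/z)\varphi(z)\big)$
has mean zero on the circle, that is,
\[
\langle(\partial w)f,h\rangle=\langle f,\partial h\rangle-\langle\partial f,h\rangle.
\]
Take $f=\cR_n\psi_{n-1}$ and $h=\psi_{n-1}$. Both are orthogonal to $V_{n-2}$.
Since $\partial m_j=d_jm_j$, we have $\partial h\in d_{n-1}h+V_{n-2}$ and,
by~\eqref{eq:Rpsi}, $\partial f\in d_nf+V_{n-2}$. Therefore
\begin{equation}\label{eq:ibp}
\langle(\partial w)\cR_n\psi_{n-1},\psi_{n-1}\rangle
=(d_{n-1}-d_n)\langle f,h\rangle=(-1)^{n-1}nx_n.
\end{equation}
Multiplication by
$(-1)^{n-1}\partial w=(-1)^{n-1}\sum_k\theta_k\big(z^k-z^{-k}\big)$ is the operator
\[
\sum_{k=1}^N\theta_k\big((\cR_n\cR_{n+1})^k-(\cR_{n+1}\cR_n)^k\big).
\]
Insert this in~\eqref{eq:ibp}, and use $(R_nR_{n+1})^kR_n=R_nW^{(k)}_nR_n$ and
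$(R_{n+1}R_n)^kR_n=W^{(k)}_n$.
\end{proof}

\section{From the reflections to the discrete Painlev\'e~II hierarchy}\label{sec:3}

In the next two subsections, $(x_j)_{j\in\Z}$ is an arbitrary sequence in $[-1,1]$.
An equality between polynomials in the $x_j$ that holds for all such sequences is
an identity of polynomials. We define
\[
u^{(k)}_n:=\big(W^{(k)}_n\big)_{n,n},\qquad
g^{(k)}_n:=\rho_n\big(W^{(k)}_n\big)_{n,n-1}.
\]
In particular, $u^{(1)}_n=-x_{n+1}$ and $g^{(1)}_n=0$.

\subsection{Polynomiality and the mirror symmetry}

Call the pair $\{j-1,j\}$ the \emph{link} $j$. By the rule for multiplying
matrices, $\big(W^{(k)}_n\big)_{p,q}$ is a sum over walks on $\Z$ from $p$ to $q$
with $2k-1$ steps. The steps use alternately links of the parity of $n+1$ and of
$n$, starting with $n+1$. A step using the link $j$ either \emph{crosses} it, with
weight $\rho_j$, or \emph{stays} at one of its ends, with weight $-x_j$ at $j-1$
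and $x_j$ at $j$. The weight of a walk is the product of the weights of its steps.

\begin{Lemma}\label{lem:mirror}
The sequences $u^{(k)}$ and $g^{(k)}$ are local, $g^{(k)}$ has no constant term, and
\begin{equation}\label{eq:mirror}
\big(W^{(k)}_n\big)_{n-1,n-1}=-\bar u^{(k)}_n.
\end{equation}
\end{Lemma}

\begin{proof}
A closed walk crosses every link an even number of times. So does a walk from $n$
to $n-1$, except that it crosses the link $n$ an odd number of times. As
$\rho_j^2=v_j$, both $u^{(k)}_n$ and $g^{(k)}_n$ are polynomials. They are local
because the rules are invariant under translation. A walk from $n$ that never stays
moves steadily to the right. Thus every walk from $n$ to $n-1$ carries a factor
$\pm x_j$, and $g^{(k)}_n$ has no constant term.

The mirror $p\mapsto2n-1-p$ sends the link $j$ to the link $2n-j$, which has the
same parity, and sends lower ends to upper ends. It is therefore a bijection from
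the closed walks at $n$ to those at $n-1$. Its effect on a weight is to apply
$\Perm_n$ and to change the sign of every stay. A closed walk with $2k-1$ steps has
an even number of crossings, hence an odd number of stays. This
proves~\eqref{eq:mirror}.
\end{proof}

\subsection{The recursion}

Fix $k$ and drop it from the notation. By Lemma~\ref{lem:mirror}, the block of
$W_n$ in the rows and columns $n-1,n$ is
\[
B_n=\begin{pmatrix}-\bar u_n&\gamma_n\\ \gamma_n&u_n\end{pmatrix},\qquad
\rho_n\gamma_n=g_n.
\]
Since $\Theta_n$ is a direct summand of $R_n$, the corresponding blocks of $W_nR_n$
and $R_nW_nR_n$ are $B_n\Theta_n$ and $\Theta_nB_n\Theta_n$. Multiplying out,
\begin{gather}
(W_nR_n)_{n-1,n-1}=g_n+x_n\bar u_n,\qquad (W_nR_n)_{n,n}=g_n+x_nu_n,\label{eq:WR}\\
(R_nW_nR_n)_{n-1,n-1}=v_nu_n-2x_ng_n-x_n^2\bar u_n.\label{eq:RWR}
\end{gather}

\begin{Proposition}\label{prop:rec}
For every $k\geq1$,
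\begin{equation}\label{eq:prim}
\Delta g^{(k)}_n=x_nu^{(k)}_n-x_{n+1}\bar u^{(k)}_{n+1}
=(x_n-(\Delta+I)x_n\Perm_n)u_n^{(k)},
\end{equation}
and $L\big(u^{(k)}_n\big)=u^{(k+1)}_n$ when the integration constant is $0$.
\end{Proposition}

\begin{proof}
The matrices $W_nR_n=(R_{n+1}R_n)^k$ and $W_{n+1}R_{n+1}=(R_nR_{n+1})^k$ are
transposes of each other, so their $(n,n)$ entries agree. By~\eqref{eq:WR},
\begin{equation}\label{eq:cons}
g_n+x_nu_n=g_{n+1}+x_{n+1}\bar u_{n+1},
\end{equation}
which is~\eqref{eq:prim}. Hence the primitive in~\eqref{eq:L} with constant term
$0$ is $-g_n$, and
\begin{align*}
L(u_n)&=x_{n+1}(-2g_n+x_{n+1}\bar u_{n+1}-x_nu_n)+v_{n+1}u_{n+1}-x_nx_{n+1}u_n\\
&=v_{n+1}u_{n+1}-2x_{n+1}g_{n+1}-x_{n+1}^2\bar u_{n+1}
&&\text{by~\eqref{eq:cons}}\\
&=(R_{n+1}W_{n+1}R_{n+1})_{n,n}&&\text{by~\eqref{eq:RWR}}.
\end{align*}
Finally, $R_{n+1}W^{(k)}_{n+1}R_{n+1}=W^{(k+1)}_n$ by~\eqref{eq:W}.
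\end{proof}

\subsection{The hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation~\eqref{eq:ratio} was proved in Proposition~\ref{prop:block}.

With integration constant $0$, the operator $L$ is linear. Choosing the constant
$-\theta/2$ instead adds $-\theta x_{n+1}=\theta u^{(1)}_n$ to the result. With the
constants of the theorem, Proposition~\ref{prop:rec} thus gives successively
$\theta_Nu^{(1)}$, then $\theta_Nu^{(2)}+\theta_{N-1}u^{(1)}$, and so on up to
\begin{equation}\label{eq:iterates}
L^N(0)=\sum_{k=1}^N\theta_ku^{(k)}_n
=\sum_{k=1}^N\theta_k\big((R_{n+1}R_n)^kR_n\big)_{n,n}.
\end{equation}
By~\eqref{eq:prim}, the remaining primitive in~\eqref{eq:hier} is
$\sum_k\theta_kg_n^{(k)}$. The left-hand side of~\eqref{eq:hier} is therefore
\begin{equation}\label{eq:lhs}
nx_n-\sum_{k=1}^N\theta_k\Big(v_n\big(u^{(k)}_n+\bar u^{(k)}_n\big)-2x_ng^{(k)}_n\Big)
=nx_n-\sum_{k=1}^N\theta_k\big(R_nW^{(k)}_nR_n-W^{(k)}_n\big)_{n-1,n-1},
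\end{equation}
where we used~\eqref{eq:mirror} and~\eqref{eq:RWR}. For $n\geq1$ and $x_0=1$, this
does not depend on the $x_j$ with $j<0$, by the splitting noted
after~\eqref{eq:W}. For $x_j=\pi_j(0)$ it vanishes by
Proposition~\ref{prop:string}. This proves~\eqref{eq:hier}.

It remains to read off the order. Consider a walk with $2k-1\leq2N-1$ steps and
both endpoints in $\{n-1,n\}$. If it uses a link $j>n$, it needs at least $j-n-1$
steps before doing so and as many afterwards. Hence $j\leq n+N$. Equality holds
only for the walk that goes straight from $n$ to $n+N-1$, stays once, and comes
straight back. This walk contributes $-x_{n+N}v_{n+1}\cdots v_{n+N-1}$ to
$u_n^{(N)}$. The links $j<n$ are handled by the mirror. So~\eqref{eq:lhs} equals
\begin{equation}\label{eq:order}
\theta_N\Bigg(x_{n+N}\prod_{j=0}^{N-1}v_{n+j}+x_{n-N}\prod_{j=0}^{N-1}v_{n-j}\Bigg)
+\text{a polynomial in }x_{n-N+1},\dots,x_{n+N-1},
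\end{equation}
and the equation has order $2N$.
\end{proof}

\begin{Example}\label{ex}
We compute the first members as an illustration. Starting from
$u^{(1)}_n=-x_{n+1}$ and $g^{(1)}_n=0$, the walks with three and five steps give
\begin{align*}
u^{(2)}_n&=x_nx_{n+1}^2-v_{n+1}x_{n+2},&
g^{(2)}_n&=-v_nx_{n-1}x_{n+1},\\
u^{(3)}_n&=v_{n+1}u^{(2)}_{n+1}-2x_{n+1}g^{(2)}_{n+1}-x_{n+1}^2\bar u^{(2)}_{n+1},&
g^{(3)}_n&=v_n\big(x_{n+1}\bar u^{(2)}_n+x_{n-1}u^{(2)}_n\big).
\end{align*}
Put $s_n:=x_{n+1}+x_{n-1}$ and $t_n:=v_{n+1}x_{n+2}+v_{n-1}x_{n-2}$.
By~\eqref{eq:lhs}, the equation for $N=3$ is
\begin{align*}
nx_n&+\theta_1v_ns_n+\theta_2v_n\big(t_n-x_ns_n^2\big)\\
&+\theta_3v_n\Big(v_{n+1}\big(v_{n+2}x_{n+3}-x_{n+1}x_{n+2}^2\big)
+v_{n-1}\big(v_{n-2}x_{n-3}-x_{n-1}x_{n-2}^2\big)\\
&\qquad\qquad-2x_ns_nt_n+x_n^2s_n^3-x_{n-1}x_{n+1}s_n\Big)=0.
\end{align*}
Setting $\theta_3=0$, and then also $\theta_2=0$, gives the equations for $N=2$
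and $N=1$. These are the three equations listed in the introduction of~\cite{CT}.
\end{Example}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{AvM}
Adler M., van Moerbeke P., Recursion relations for unitary integrals,
combinatorics and the Toeplitz lattice, \textit{Comm. Math. Phys.} \textbf{237}
(2003), 397--440, arXiv:math-ph/0201063.

\bibitem{Baik}
Baik J., Riemann--Hilbert problems for last passage percolation,
\textit{Contemp. Math.} \textbf{326} (2003), 1--21, arXiv:math/0107079.

\bibitem{BBW}
Betea D., Bouttier J., Walsh H., Multicritical random partitions,
\textit{S\'em. Lothar. Combin.} \textbf{85B} (2021), 33, arXiv:2012.01995.

\bibitem{Bor}
Borodin A., Discrete gap probabilities and discrete Painlev\'e equations,
\textit{Duke Math.~J.} \textbf{117} (2003), 489--542, arXiv:math-ph/0111008.

\bibitem{CMV}
Cantero M.J., Moral L., Vel\'azquez L., Five-diagonal matrices and zeros of
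orthogonal polynomials on the unit circle, \textit{Linear Algebra Appl.}
\textbf{362} (2003), 29--56.

\bibitem{CGVWW}
Cedzich C., Gr\"unbaum F.A., Vel\'azquez L., Werner A.H., Werner R.F., A quantum
dynamical approach to matrix Khrushchev's formulas, arXiv:1405.0985.

\bibitem{CT}
Chouteau T., Tarricone S., Recursion relation for Toeplitz determinants and the
discrete Painlev\'e~II hierarchy, \textit{SIGMA} \textbf{19} (2023), 030,
30~pages, arXiv:2211.16898.

\bibitem{CJ}
Cresswell C., Joshi N., The discrete first, second and thirty-fourth Painlev\'e
hierarchies, \textit{J.~Phys.~A} \textbf{32} (1999), 655--669.

\bibitem{GHMT}
Gesztesy F., Holden H., Michor J., Teschl G., Local conservation laws and the
Hamiltonian formalism for the Ablowitz--Ladik hierarchy, arXiv:0711.1644.

\bibitem{PS}
Periwal V., Shevitz D., Exactly solvable unitary matrix models: multicritical
potentials and correlations, \textit{Nuclear Phys.~B} \textbf{344} (1990),
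731--746.

\bibitem{Simon}
Simon B., CMV matrices: five years after, arXiv:math/0603093.

\bibitem{VZ}
Vinet L., Zhedanov A., The CMV bispectrality of the Jacobi polynomials on the unit
circle, arXiv:2412.11031.

\bibitem{Zh}
Zhedanov A., Mirror symmetric polynomials orthogonal on the unit circle,
arXiv:2510.10447.

\end{thebibliography}
\end{document}
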